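\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\cC}{\mathscr{C}}
\newcommand{\ZC}{Z_{\cC}}
\newcommand{\Zerr}{Z_{\mathrm{err}}}
\newcommand{\Zpr}{Z_{\mathrm{princ}}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Counting curves by their principal parts on the plane
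blown up in three collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{R\'esum\'e}: On donne une d\'emonstration courte et
\'el\'ementaire du th\'eor\`eme de Bourqui sur les morphismes d'une courbe
sur un corps fini vers le plan \'eclat\'e en trois points align\'es, avec un
meilleur terme d'erreur.}
\par
{\small \textbf{Abstract}: We give a short and elementary proof of Bourqui's
theorem on morphisms from a curve over a finite field to the plane blown up in
three collinear points, with a better error term.}
\vskip1cm

The conjectures of Batyrev, Franke, Manin and Tschinkel \cite{FMT,BM} predict
how the number of rational points of bounded height on a Fano variety grows.
Over the function field of a curve $\cC$ defined over a finite field, and for a
constant variety, they concern the number of morphisms of large degree from
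$\cC$ to that variety. The expected leading constant is described in
\cite{Pey}. Bourqui \cite{Bou09} proved the conjecture, for $\cC$ of any genus,
when the target is the blow-up $S$ of the projective plane in three collinear
points. Following Salberger \cite{Sal}, he lifts the count to the universal
torsor. He then performs a M\"obius inversion in seven divisors, splits the set
of degrees into regions, bounds five kinds of error terms, and identifies the
constant by a separate computation of local densities. In \cite{Bou11} he
extends this method to a family of varieties whose first member is $S$.

In this text we reprove the main theorem of \cite{Bou09} in full, and improve
its error term (Theorem~\ref{thm:main}). About $\cC$ we use only the
Riemann--Roch theorem and the rationality of the zeta function. About $S$ we use
only its anticanonical class and its number of points.

The strategy is as follows. The morphisms to be counted are the solutions of
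$x_1+x_2+x_3=0$ in nonzero rational functions on $\cC$, and the anticanonical
degree is the total number of poles of the $x_i$ (Section~\ref{sec:S}). We
compare this equation with the same equation in principal parts
(Section~\ref{sec:pp}). Principal parts at different points are independent, so
the second problem is solved exactly by an Euler product, and this product is
the whole main term. When the poles are bounded by given divisors, the two
problems are related by an exact sequence of finite groups. This gives a single
estimate, valid for all divisors (Lemma~\ref{lm:count}). It remains to sum that
estimate in absolute value. The sum is small enough because no $x_i$ can have a
pole of higher order than both of the others (Lemma~\ref{lm:comb}). No torsor
appears, and there is only one error term.

We end with some remarks on related work. Over $\mathbf{Q}$, the surface $S$ is
treated by the torsor method in \cite{Bro}. It is also an equivariant
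compactification of $\mathbf{G}_a^2$, so over number fields it falls under the
harmonic analysis of Chambert-Loir and Tschinkel \cite{CLT00,CLT02}. Alfaraj
\cite{Alf} has carried that method over to global function fields, and motivic
versions are due to Bilu \cite{Bil} and Faisant \cite{Fai}. These works cover
many more varieties than ours. Even for $S$, however, their method requires the
Poisson formula and cancellation in the local Fourier transforms at the
nontrivial characters. We need neither. Our main term is the one which that
method attaches to the trivial character.

Several ingredients are borrowed. Principal parts are used as in Weil's
treatment of Riemann--Roch \cite[Chapter~II]{Ser}. Combining Riemann--Roch with
M\"obius inversion is the classical way to count points of projective space
\cite{Wan}, and it also underlies \cite{Bou09}. The condition in
Lemma~\ref{lm:count} that two degrees out of three be at least $2g-1$ has a
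counterpart in \cite[\S 2.3]{Bou09}. A comparison with a ``virtual'' Euler
product also occurs in the homological sieve of Das, Lehmann, Tanimoto and
Tosteson, surveyed in \cite{Tan}. No counting result from any of these papers is
used below.

\section{Passing from functions to principal parts}\label{sec:pp}

\subsection{Some reminders on curves}

Let $k$ be a finite field with $q$ elements. Let $\cC$ be a smooth, projective,
geometrically integral curve over $k$, of genus $g$, with function field $K$.
For a closed point $v$ of $\cC$, let $\mathcal{O}_v\subset K$ be the local ring,
$\kappa_v$ the residue field, and $q_v=q^{\deg v}$ its cardinality.

\emph{All divisors on $\cC$ in this text are effective.} We write $v(E)$ for the
multiplicity of $E$ at $v$, and $E\wedge E'$ for the infimum of two divisors. We
put $|E|=q^{\deg E}$ and $L(E)=H^0(\cC,\mathcal{O}(E))\subset K$. We use two
standard facts \cite[Chapter~5]{Ros}. The first is the Riemann--Roch theorem, in
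the form
\begin{equation}\label{eq:RR}
\#L(E)=q^{1-g}\,|E|\qquad\text{if }\deg E\geq 2g-1 .
\end{equation}
The second is that the zeta function
\[
\ZC(T)=\sum_E T^{\deg E}=\prod_v\,(1-T^{\deg v})^{-1}
\]
is a polynomial divided by $(1-T)(1-qT)$. In particular there are $O(q^d)$
divisors of degree $d$, and $\sum_v q_v^{-s}$ converges for $s>1$.

\begin{nota}
Let $P=\bigoplus_v K/\mathcal{O}_v$ be the group of principal parts. An element
of $K/\mathcal{O}_v$ has a pole order, which is $0$ for the zero element and
positive otherwise. So each $a\in P$ has a polar divisor $\pol(a)$. The subgroup
$P(E)=\{a\in P:\ \pol(a)\leq E\}$ has $|E|$ elements.

The natural map $K\to P$ has kernel $k$. We denote its cokernel by $H$. For
$x\in K$ we write $\pol(x)$ for the polar divisor of its image in $P$.
\end{nota}

\begin{lemma}\label{lm:RR}
We have $\#L(E)\leq q\,|E|$ for every $E$. The group $H$ has $q^g$ elements, and
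$P(E)\to H$ is surjective if $\deg E\geq 2g-1$.
\end{lemma}

\begin{proof}
The sequence $0\to k\to L(E)\to P(E)\to H$ is exact, which gives the first
claim. By \eqref{eq:RR}, the image of $P(E)$ in $H$ has $q^g$ elements as soon
as $\deg E\geq 2g-1$. It therefore does not grow when $E$ is enlarged, so it is
all of $H$.
\end{proof}

\subsection{M\"obius inversion}

\begin{nota}
For an abelian group $A$, put
\[
\Sigma(A)=\{(a_1,a_2,a_3)\in A^3:\ a_1+a_2+a_3=0\}\simeq A^2 .
\]
Bold letters denote triples. We apply $\pol$ and $\leq$ to triples
componentwise, and we put $\deg\bD=\deg D_1+\deg D_2+\deg D_3$. Define
\begin{align*}
n(\bD)&=\#\{\bx\in\Sigma(K):\ \pol(\bx)=\bD,\ x_1x_2x_3\neq0\},\\
m(\bD)&=\#\{\ba\in\Sigma(P):\ \pol(\ba)=\bD\},
\end{align*}
and
\[
\delta(\bD)=n(\bD)-q^{2-2g}\,m(\bD),\qquad
\Delta(\bE)=\sum_{\bD\leq\bE}\delta(\bD).
\]
\end{nota}

\begin{defi}
A triple $\bD$ is \emph{balanced} if, for every $v$, the maximum of
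$v(D_1),v(D_2),v(D_3)$ is attained at least twice.
\end{defi}

\begin{prop}\label{prop:mob}
If $\bD$ is not balanced, then $n(\bD)=m(\bD)=0$. For every $\bD$ we have
$|\delta(\bD)|\leq\sum_{\bE\leq\bD}|\Delta(\bE)|$, the sum being over all
triples $\bE\leq\bD$, balanced or not.
\end{prop}

\begin{proof}
The first claim is the ultrametric inequality. For the second, let $\mu$ be the
usual M\"obius function on divisors, which takes values in $\{0,\pm1\}$.
Inversion in each of the three variables gives
\[
\delta(\bD)=\sum_{\bE\leq\bD}
\mu(D_1-E_1)\,\mu(D_2-E_2)\,\mu(D_3-E_3)\,\Delta(\bE).\qedhere
\]
\end{proof}

\section{The case of the plane blown up in three collinear points}\label{sec:S}

\subsection{Description of the morphisms from $\cC$ to $S$}

Let $p_1,p_2,p_3\in\mathbf{P}^2(k)$ be three distinct points on a line, and let
$p_0\in\mathbf{P}^2(k)$ lie off that line. Let $S$ be the blow-up of
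$\mathbf{P}^2$ in $p_1,p_2,p_3$. Let $S_0\subset S$ be the complement of the
exceptional curves and of the strict transforms of the four lines
$\langle p_1,p_2,p_3\rangle$ and $\langle p_0,p_i\rangle$, $1\leq i\leq3$. We
have $\rk\Pic(S)=4$. Each blow-up replaces a rational point by a projective
line, so
\begin{equation}\label{eq:points}
\#S(\kappa_v)=q_v^2+4q_v+1 .
\end{equation}

Let $N(d)$ be the number of $k$-morphisms $f:\cC\to S$ whose image meets $S_0$
and for which $\deg f^*\omega_S^{-1}=d$. The anticanonical height zeta function
is $Z_{\omega_S^{-1},S_0}(T)=\sum_{d\geq0}N(d)\,T^d$.

\begin{prop}\label{prop:mor}
We have $Z_{\omega_S^{-1},S_0}(T)=\sum_{\bD}n(\bD)\,T^{\deg\bD}$.
\end{prop}

\begin{proof}
Let $\ell_0$ be a linear form defining $\langle p_1,p_2,p_3\rangle$, and
$\ell_i$ one defining $\langle p_0,p_i\rangle$. The last three lines are
distinct and concurrent, so after rescaling we have $\ell_1+\ell_2+\ell_3=0$.
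The functions $\xi_i=\ell_i/\ell_0$ then identify $S_0$ with the surface
$\xi_1+\xi_2+\xi_3=0$ in $\mathbf{G}_m^3$. As $S$ is projective, the morphisms
$f$ whose image meets $S_0$ correspond bijectively to the points of $S_0(K)$.
These are the triples $\bx\in\Sigma(K)$ with $x_1x_2x_3\neq0$, where
$x_i=\xi_i\circ f$.

Let $h\in\Pic(S)$ be the pull-back of the class of a line, and $e_i$ the
exceptional class over $p_i$. The function $\xi_i$ is the projection from $p_i$.
It thus extends to a morphism $S\to\mathbf{P}^1$, and $\xi_i^*\mathcal{O}(1)$
has class $h-e_i$. The anticanonical class is $3h-e_1-e_2-e_3=\sum_i(h-e_i)$.
Hence
\[
\deg f^*\omega_S^{-1}=\sum_i\deg x_i^*\mathcal{O}(1)=\deg\pol(\bx).\qedhere
\]
\end{proof}

\subsection{The result}

Consider the polynomial
\begin{equation}\label{eq:Phi}
\Phi(Q,t)=(1-Qt^2)^2\,\bigl(1+(2Q-3)\,t^2-(3Q-2)\,t^3+Q\,t^5\bigr).
\end{equation}

\begin{thm}\label{thm:main}
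The series $\wt Z(T)=q^{2(1-g)}\prod_v\Phi(q_v,T^{\deg v})$ has radius of
convergence at least $q^{-3/4}$, and
\begin{equation}\label{eq:value}
\wt Z(q^{-1})=q^{2(1-g)}\prod_v\,(1-q_v^{-1})^{\rk\Pic(S)}\,
\frac{\#S(\kappa_v)}{q_v^{\dim S}} .
\end{equation}
Moreover
\begin{equation}\label{eq:main}
Z_{\omega_S^{-1},S_0}(T)=\ZC(q^2T^3)\,\ZC(qT^2)^3\,\wt Z(T)+\Zerr(T),
\end{equation}
where the coefficient of $T^d$ in $\Zerr(T)$ is $O(q^d)$. The implied constant
depends only on $\cC$.
\end{thm}

The proof is given in Sections~\ref{sec:lemmas} and~\ref{sec:proof}.

\begin{rem}
Th\'eor\`eme~2.3 of \cite{Bou09} asserts \eqref{eq:value} and \eqref{eq:main}
for some series $\wt Z$ of radius greater than $q^{-1}$, with $\Zerr$
``$q^{-1}$-controlled to order~$2$''. This means that the coefficients of
$\Zerr$ are $O(d\,q^d)$. Theorem~\ref{thm:main} therefore contains it, and gives
control to order~$1$.
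\end{rem}

\begin{cor}
Let $\rho=\lim_{T\to q^{-1}}(1-qT)\,\ZC(T)$. As $d\to\infty$,
\[
N(d)=\frac{\rho^4\,\wt Z(q^{-1})}{24}\cdot\frac{d^3}{3!}\,q^d+O(d^2q^d).
\]
\end{cor}

\begin{proof}
The first term on the right of \eqref{eq:main} is meromorphic for
$|T|<q^{-3/4}$. Near $q^{-1}$ it equals
$\frac{1}{3\cdot2^3}\,\rho^4\,\wt Z(q^{-1})\,(1-qT)^{-4}$, up to a pole of order
at most $3$. Its other poles in this disc have modulus $q^{-1}$ and order at
most~$3$. Subtract the polar parts and apply Cauchy's estimates.
\end{proof}

\section{Some lemmas}\label{sec:lemmas}

\subsection{A combinatorial lemma}

\begin{lemma}\label{lm:comb}
The series
\[
R(T)=\sum_{\bD\ \mathrm{balanced}}\ \sum_{\bE\leq\bD}
|E_2\wedge E_3|\;T^{\deg\bD}
\]
is bounded, coefficient by coefficient, by
\begin{equation}\label{eq:majorant}
\ZC(qT^2)\,\ZC(T^2)^{11}\,\ZC(qT^3)^2\,\ZC(T^3)^6 .
\end{equation}
In particular, the coefficient of $T^d$ in $R(T)$ is $O(q^d)$.
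\end{lemma}

\begin{proof}
Let $\bE\leq\bD$ with $\bD$ balanced. For each point $v$ and each integer
$r\geq1$, consider the nested sets
\[
\{i:\ v(E_i)\geq r\}\ \subset\ \{i:\ v(D_i)\geq r\}.
\]
Since $\bD$ is balanced, the second set is empty or has at least two elements.
For $I\subset J\subset\{1,2,3\}$ with $\#J\geq2$, let $F_{I,J}$ be the divisor
whose multiplicity at $v$ is the number of $r$ for which these two sets are $I$
and $J$. Then
\[
E_i=\sum_{(I,J):\ i\in I}F_{I,J},\qquad
D_i=\sum_{(I,J):\ i\in J}F_{I,J},\qquad
E_2\wedge E_3=\sum_{(I,J):\ 2,3\in I}F_{I,J}.
\]
So the family $(F_{I,J})$ determines $(\bE,\bD)$, and we get an upper bound for
$R(T)$ by letting the $F_{I,J}$ run independently over all divisors. The pair
$(I,J)$ then contributes the factor $\ZC(qT^{\#J})$ if $2,3\in I$, and
$\ZC(T^{\#J})$ otherwise. There are twelve pairs with $\#J=2$, and one of them
has $2,3\in I$. There are eight pairs with $\#J=3$, and two of them have
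$2,3\in I$. This gives \eqref{eq:majorant}.

The coefficient of $T^d$ in $\ZC(qT^2)$ is $O(q^d)$, and the other factors of
\eqref{eq:majorant} converge absolutely at $T=q^{-1}$. The last claim follows.
\end{proof}

\subsection{Counting functions with bounded poles}

\begin{lemma}\label{lm:count}
Let $\bE$ be any triple of divisors. Put $G_1=E_2\wedge E_3$,
$G_2=E_1\wedge E_3$ and $G_3=E_1\wedge E_2$. Then
\[
|\Delta(\bE)|\leq(q+q^{4g-2})\,\bigl(|G_1|+|G_2|+|G_3|\bigr).
\]
\end{lemma}

\begin{proof}
Consider the finite groups
\[
V=\{\bx\in\Sigma(K):\ \pol(\bx)\leq\bE\},\qquad
W=\{\ba\in\Sigma(P):\ \pol(\ba)\leq\bE\}.
\]
By definition, $\Delta(\bE)$ is $\#V-q^{2-2g}\,\#W$ minus the number of
$\bx\in V$ that have a zero coordinate. The number of $\bx\in V$ with $x_i=0$ is
$\#L(G_i)\leq q\,|G_i|$. It is therefore enough to prove that
\begin{equation}\label{eq:VW}
\bigl|\,\#V-q^{2-2g}\,\#W\,\bigr|\leq q^{4g-2}\max_i|G_i| .
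\end{equation}

The functor $\Sigma$ is exact, and $V$ is the preimage of $W$ in $\Sigma(K)$. So
we have an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\Sigma(k)\longrightarrow V\longrightarrow W
\longrightarrow\Sigma(H).
\end{equation}
Let $W_i=\{\ba\in W:\ a_i=0\}$, which is isomorphic to $P(G_i)$. Then
$W=W_1+W_2+W_3$. This can be checked one point $v$ at a time. If, say,
$v(E_1)\leq v(E_2)$, then both terms on the right of
\[
(a_1,a_2,a_3)=(a_1,-a_1,0)+(0,a_1+a_2,a_3)
\]
satisfy the required bounds at $v$.

Suppose that at least two of the $G_i$ have degree $\geq2g-1$. By
Lemma~\ref{lm:RR}, each corresponding $W_i$ maps onto the subgroup of
$\Sigma(H)$ where the $i$-th coordinate vanishes. Two such subgroups generate
$\Sigma(H)$, so the last map of \eqref{eq:exact} is surjective. Since
$\#\Sigma(k)=q^2$ and $\#\Sigma(H)=q^{2g}$, the left side of \eqref{eq:VW} is
zero.

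Otherwise two of the $G_i$ have degree $\leq2g-2$. By \eqref{eq:exact}, both
$\#V$ and $q^{2-2g}\,\#W$ lie between $0$ and
\[
q^2\,\#W\leq q^2\,|G_1|\,|G_2|\,|G_3|\leq q^{4g-2}\max_i|G_i| .
\]
So \eqref{eq:VW} holds in this case too.
\end{proof}

\subsection{Counting principal parts at one point}

\begin{lemma}\label{lm:local}
Let $v$ be a closed point and $Q=q_v$. Let $M_v(t)=\sum t^{r_1+r_2+r_3}$, where
the sum is over $\ba\in\Sigma(K/\mathcal{O}_v)$ and $r_i$ is the pole order of
$a_i$. Then
\[
M_v(t)=\frac{\Phi(Q,t)}{(1-Q^2t^3)\,(1-Qt^2)^3}
\qquad\text{and}\qquad
M_v(Q^{-1})=1+\frac4Q+\frac1{Q^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(r)$ be the number of elements of $K/\mathcal{O}_v$ of pole order
$r$. Thus $\varphi(0)=1$, and $\varphi(r)=(Q-1)\,Q^{r-1}$ for $r\geq1$. By the
ultrametric inequality, the pole orders of a nonzero $\ba$ are of one of two
types.
\begin{enumerate}
\item They are $(r,r,r)$ with $r\geq1$. Then $a_1$ is any element of order $r$,
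and the leading coefficient of $a_2$ must differ from $0$ and from that of
$-a_1$. This gives $(1-2/Q)\,Q^r\varphi(r)$ triples.
\item They are one of the three permutations of $(r,r+s,r+s)$, with $r\geq0$ and
$s\geq1$. We choose freely the entry of order $r$ and one entry of order $r+s$.
The third entry is then determined and has order $r+s$. This gives
$\varphi(r)\,\varphi(r+s)=Q^r\varphi(r)\,\varphi(s)$ triples for each
permutation.
\end{enumerate}
Hence $M_v(t)=1+(1-2/Q)\,A+3\,(1+A)\,B$, where
\[
A=\sum_{r\geq1}Q^r\varphi(r)\,t^{3r}=\frac{Q(Q-1)\,t^3}{1-Q^2t^3},\qquad
B=\sum_{s\geq1}\varphi(s)\,t^{2s}=\frac{(Q-1)\,t^2}{1-Qt^2}.
\]
At $t=Q^{-1}$ we have $A=B=Q^{-1}$, which gives the second formula. For the
first, we find that $(1-Q^2t^3)(1-Qt^2)\,M_v(t)$ equals
\[
\bigl(1-(3Q-2)\,t^3\bigr)(1-Qt^2)+3\,(Q-1)\,t^2\,(1-Qt^3),
\]
which expands to the last factor of \eqref{eq:Phi}.
\end{proof}

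\section{Proof of the main result}\label{sec:proof}

By Proposition~\ref{prop:mor} we have $Z_{\omega_S^{-1},S_0}=\Zpr+\Zerr$, with
\[
\Zpr(T)=q^{2-2g}\sum_{\bD}m(\bD)\,T^{\deg\bD},\qquad
\Zerr(T)=\sum_{\bD}\delta(\bD)\,T^{\deg\bD}.
\]
Theorem~\ref{thm:main} thus follows from the next two propositions.

\subsection{The term $\Zerr$}

\begin{prop}
The coefficient of $T^d$ in $\Zerr(T)$ is $O(q^d)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mob}, its absolute value is at most
\[
\sum_{\substack{\bD\ \mathrm{balanced}\\ \deg\bD=d}}\ \sum_{\bE\leq\bD}
|\Delta(\bE)| .
\]
By Lemma~\ref{lm:count} and symmetry in the three indices, this is at most
$3\,(q+q^{4g-2})$ times the coefficient of $T^d$ in $R(T)$. That coefficient is
$O(q^d)$ by Lemma~\ref{lm:comb}.
\end{proof}

\subsection{The term $\Zpr$}

\begin{prop}
We have $\Zpr(T)=\ZC(q^2T^3)\,\ZC(qT^2)^3\,\wt Z(T)$. The series $\wt Z(T)$
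converges for $|T|<q^{-3/4}$ and satisfies \eqref{eq:value}.
\end{prop}

\begin{proof}
Since $\Sigma(P)=\bigoplus_v\Sigma(K/\mathcal{O}_v)$, we have the identity of
formal series
\[
\Zpr(T)=q^{2-2g}\prod_vM_v(T^{\deg v}).
\]
The factorisation now follows from Lemma~\ref{lm:local} and the Euler product
for $\ZC$.

Let $3/4<\sigma\leq1$, $Q\geq2$ and $|t|\leq Q^{-\sigma}$. Using
$(1-w)^2(1+2w)=1-3w^2+2w^3$ with $w=Qt^2$, we get from \eqref{eq:Phi}
\[
\Phi(Q,t)=1+O\bigl(|t|^2+Q\,|t|^3+Q^2|t|^4\bigr)=1+O(Q^{2-4\sigma}),
\]
with absolute implied constants. As $4\sigma-2>1$, the sum
$\sum_vq_v^{2-4\sigma}$ converges. So the product defining $\wt Z$ converges
absolutely and uniformly for $|T|\leq q^{-\sigma}$, and $\wt Z$ is holomorphic
for $|T|<q^{-3/4}$.

Finally, Lemma~\ref{lm:local} and \eqref{eq:points} give
\[
\Phi(q_v,q_v^{-1})=(1-q_v^{-1})^4\,M_v(q_v^{-1})
=(1-q_v^{-1})^4\,\frac{\#S(\kappa_v)}{q_v^2},
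\]
which proves \eqref{eq:value}.
\end{proof}

\end{document}
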